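\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of inverse stability]{A short proof of inverse stability for the wave equation with different initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~Ma proved that a single boundary measurement of a wave determines the potential and both initial conditions with Lipschitz stability, provided that one initial position is bounded away from zero and the differences of the initial conditions obey an elliptic differential inequality. We give a short proof of this theorem. The initial conditions are recovered first, without using the wave equation. The potential is then recovered by integrating one pointwise inequality, which comes from the dilation multiplier by completing a square. No pseudoconvexity computation, weighted energy estimate, cut-off or time reflection enters this argument, and it works for every observation time larger than the diameter of the domain.
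\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Throughout, $\Omega \subset \R^n$ is a bounded smooth domain with outer unit normal $\nu$, all functions are real-valued, and $\square := \partial_t^2 - \Delta$.
For $T > 0$ we consider
\begin{equation} \label{eq:ibvp}
	\left\{\begin{aligned}
		(\square + q(x)) u & = 0 && \text{in } Q_T := (0,T) \times \Omega, \\
		u & = g && \text{on } \Sigma_T := (0,T) \times \partial\Omega, \\
		u(0,\cdot) = a, \ \partial_t u(0,\cdot) & = b && \text{in } \Omega.
	\end{aligned}\right.
\end{equation}
Fix an integer $s \geq \max\{\lceil n/2 \rceil + 1, 3\}$ and a number $M > 0$.
We call $(q,a,b,g)$ \emph{admissible} if the compatibility conditions hold up to order $s$ and
\begin{equation} \label{eq:adm}
	\norm{q}_{C^{s+1}(\overline\Omega)} + \norm{a}_{H^{s+1}(\Omega)} + \norm{b}_{H^s(\Omega)} + \norm{g}_{H^{s+1/2}(\Sigma_T)} \leq M.
\end{equation}
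The inverse problem is to find $q$, $a$ and $b$ from the Cauchy data of $u$ on $\Sigma_T$.

When $a$ and $b$ are known, the standard approach is that of Bukhgeim and Klibanov \cite{BK81}, which led to Lipschitz stability in \cite{Ya99, IY01}.
Let us recall how it starts.
If $u_1, u_2$ solve \eqref{eq:ibvp} with data $(q_j,a_j,b_j,g_j)$ and $f := q_2 - q_1$, then $(\square + q_1)(u_1 - u_2) = f u_2$.
Hence $v := \partial_t(u_1 - u_2)$ solves
\begin{equation} \label{eq:v}
	\left\{\begin{aligned}
		(\square + q_1) v & = f \, \partial_t u_2 && \text{in } Q_T, \\
		v(0,\cdot) & = b_1 - b_2 && \text{in } \Omega, \\
		\partial_t v(0,\cdot) & = f a_2 + (\Delta - q_1)(a_1 - a_2) && \text{in } \Omega.
	\end{aligned}\right.
\end{equation}
The unknown $f$ appears both in the initial velocity and in the source.
One therefore looks for a weighted estimate of the former by a small multiple of the latter and the boundary data.

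This is usually done in two stages: a Carleman estimate with a pseudoconvex weight controls $v$ and its gradient in space-time, and a weighted energy argument carries this control to $t = 0$.
Baudouin, de Buhan and Ervedoza \cite{BBE13, BBE17} incorporated the second stage into the Carleman estimate, for functions that vanish at $t = 0$ and are reflected to negative times.
Huang, Imanuvilov and Yamamoto \cite{HIY20} simplified the scheme by removing the cut-off function.
They keep both stages and the reflection, and they treat the terms at $t = \pm T$ by a further energy estimate.
Ma \cite{Ma25} carried out the two stages without reflection and coupled them with an elliptic Carleman estimate; see \cite{MZ26} for a related treatment of the wave speed.
This allowed the initial conditions to differ, under the following hypothesis.

\begin{asm} \label{asm:main}
	The functions $a_j, b_j$ $(j = 1,2)$ belong to $C^2(\overline\Omega)$, and there is $K > 0$ such that both $h = a_1 - a_2$ and $h = b_1 - b_2$ satisfy
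	\begin{equation} \label{eq:asm}
		|\Delta h| \leq K (|h| + |\nabla h|) \quad \text{in } \Omega.
	\end{equation}
\end{asm}

Our purpose is to give a simpler proof of the main theorem of \cite{Ma25}, in the following form.

\begin{thm} \label{thm:main}
	Let $T > \diam\Omega$, and let $u_j$ $(j = 1,2)$ be the weak solutions of \eqref{eq:ibvp} with admissible data $(q_j,a_j,b_j,g_j)$.
	Suppose that Assumption \ref{asm:main} holds and that $|a_2| \geq \alpha > 0$ in $\Omega$.
	Then, with $C = C(\Omega,T,s,M,K,\alpha)$,
	\begin{align}
		& \norm{q_1 - q_2}_{L^2(\Omega)} + \norm{a_1 - a_2}_{H^1(\Omega)} + \norm{b_1 - b_2}_{H^1(\Omega)} \nonumber \\
		& \qquad \leq C \big( \norm{u_1 - u_2}_{H^3(\Sigma_T)} + \norm{\partial_\nu (u_1 - u_2)}_{H^2(\Sigma_T)} \big). \label{eq:main}
	\end{align}
\end{thm}

\begin{rem}
	This contains \cite[Theorem 1.1]{Ma25}, which asserts \eqref{eq:main} for $a_2 \geq \alpha$ and $T \geq T_0(\Omega)$.
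	The time $T_0$ obtained there grows like the cube of $\diam\Omega$.
	In Remark \ref{rem:time} we lower our threshold further, to the radius of the smallest ball containing $\Omega$.
	The initial-potential problem, also studied in \cite{Ma25}, is not considered here.
\end{rem}

The proof rests on two observations.
\begin{enumerate}
	\item[\textbf{(O1)}] \emph{The unknowns decouple.}
	The measurement at $t = 0$ contains the Cauchy data of $a_1 - a_2$ and $b_1 - b_2$ on all of $\partial\Omega$.
	By \eqref{eq:asm}, these data control both differences, whatever the potentials are.

	\item[\textbf{(O2)}] \emph{One stage is enough.}
	We multiply the equation by a generator of dilations, with the weight $(|x|^2 - (t-\tau)^2)_+^\lambda$ and $\tau$ of order $\lambda^{-1/2}$.
	The gradient terms in $Q_T$ cancel except for one square, and the weight vanishes at $t = T$.
	Since $\tau > 0$, the flux through $t = 0$ already contains $|\partial_t v|^2$ with the right sign.
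	Since $\tau$ is small, the weight never exceeds twice its value at $t = 0$.
\end{enumerate}
Both steps follow from the same elementary identities, and each applies the divergence theorem once.
Apart from standard facts on Sobolev spaces, we quote only the regularity theory of the forward problem.

Several ingredients are borrowed.
The dilation identities go back to Rellich and to Morawetz \cite{Mo61}, and the estimate behind \textbf{(O1)} is the classical elliptic Carleman estimate with a Gaussian weight, which \cite{Ma25} also uses.
Powers of $|x|^2 - t^2$ were used as weights outside a light cone by Alexakis and Shao \cite{AS15}.
They observed that such weights remove the flux on the cone and can absorb a potential, although they give no control of the full gradient.
Shao \cite{Sh19} developed related weights for boundary observability.
L\"u and Zhang \cite{LZ15} obtained a favorable initial term by centering a pseudoconvex weight at $t = T$, assuming that the solution vanishes at that time.
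Our contribution is the decoupling, together with the observation that moving the vertex of the cone by about $\lambda^{-1/2}$ gives directly the estimate that the Bukhgeim--Klibanov argument needs.
The computation uses the dilation symmetry of $\square$, so it does not replace the pointwise estimate of \cite{Ma25} for operators with variable principal part.

Section \ref{sec:prelim} contains the forward regularity, the dilation identities and the two estimates.
Theorem \ref{thm:main} is deduced from them in Section \ref{sec:recovery}.

\section{Preliminaries} \label{sec:prelim}

We write $v_t := \partial_t v$ and $\nabla := \nabla_x$, and we omit the measures in integrals.
The constants $C$ and $C_\lambda$ may change from line to line.

\subsection{\texorpdfstring{$L^\infty$}{L-infinity} bound}

We need the following standard information on the forward problem.
The proof is included because \eqref{eq:adm} is borderline in even dimensions.

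\begin{lem} \label{lem:reg}
	For admissible data, the solution of \eqref{eq:ibvp} lies in $H^3(Q_T) \cap C^1([0,T];H^2(\Omega))$, and $\norm{u_t}_{L^2(0,T;L^\infty(\Omega))} \leq B$ for some $B = B(\Omega,T,s,M)$.
\end{lem}

\begin{proof}
	We use the following result of \cite[Section 2]{LLT86}.
	Let $k \geq 1$ be an integer, and let $F \in H^{k-1}(Q_T)$, $g \in H^k(\Sigma_T)$, $a \in H^k(\Omega)$, $b \in H^{k-1}(\Omega)$ be compatible up to order $k-1$.
	Then the solution of $\square u = F$ with these data belongs to $\bigcap_{j=0}^k C^j([0,T];H^{k-j}(\Omega))$, with norm bounded by those of the data.
	For $k \leq s+1$ this carries over to \eqref{eq:ibvp} on taking $F = -qu$, by Gronwall's inequality for $k = 1$ and then by induction.
	The case $k = s$ gives the first assertion, and also the second if $s - 1 > n/2$.

	If $s - 1 = n/2$, it suffices to bound $u$ in $H^{s+1/4}(Q_T)$, because $H^{s-3/4}(\Omega) \subset L^\infty(\Omega)$.
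	Extend $q,a,b$ to $\R^n$ with comparable norms, and let $U \in H^{s+1}((0,T) \times \R^n)$ solve the corresponding Cauchy problem.
	By compatibility, $\gamma := g - U|_{\Sigma_T} \in H^{s+1/2}(\Sigma_T)$ has $\partial_t^j \gamma|_{t=0} = 0$ for $j \leq s-1$.
	Its extension by zero to $t < 0$ is therefore bounded in $H^{s+1/4}$; see \cite[Chapter 1, Section 11]{LM72}.
	Fix a smooth $\chi(t)$ that vanishes near $-1$ and equals $1$ for $t \geq 0$.
	Send a function $\phi$ on $(-1,T) \times \partial\Omega$ to the solution of $(\square + q) y = 0$ with Dirichlet data $\chi\phi$ and zero initial data at $t = -1$.
	This map is bounded from $H^k$ to $H^k$ for $k = s$ and $k = s+1$, hence for $k = s + 1/4$ by interpolation.
	It sends $\gamma$ to a function equal to $u - U$ in $Q_T$, which gives the required bound.
\end{proof}

\subsection{Dilation identities}

The next lemma treats $-\Delta$ and $\square$ together.
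Let $A$ be a diagonal $d \times d$ matrix with diagonal entries $\pm 1$, and let $\partial$ be the gradient in $z \in \R^d$.
For $\mu \in \R$ and a $C^2$ function $v$, put $c := \mu - 1 + d/2$ and
\begin{gather*}
	\psi := Az \cdot z, \qquad Lv := -\divr(A \partial v), \qquad N := A \partial v \cdot \partial v, \\
	Zv := z \cdot \partial v + c v, \qquad P := \tfrac12 N z - (Zv) A \partial v.
\end{gather*}

\begin{lem} \label{lem:id}
	In the region $\psi > 0$ we have, for every $m \in \R$,
	\begin{align}
		\divr P & = Lv \, Zv - \mu N, \label{eq:id1} \\
		P \cdot \partial\psi & = \psi N - 2 (Zv)^2 + 2c \, v Zv, \label{eq:id2} \\
		\divr(\psi^m v^2 z) & = 2 \psi^m \big( v Zv + (m + 1 - \mu) v^2 \big). \label{eq:id3}
	\end{align}
\end{lem}

\begin{proof}
	Since $\partial (Zv) = (z \cdot \partial + c + 1) \partial v$,
	\[
	\divr\big( (Zv) A \partial v \big) = -Lv \, Zv + \tfrac12 z \cdot \partial N + (c+1) N.
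	\]
	Subtracting this from $\divr(\frac12 N z) = \frac12 z \cdot \partial N + \frac d2 N$ gives \eqref{eq:id1}.
	Identity \eqref{eq:id2} follows from $z \cdot \partial\psi = 2\psi$ and $A \partial v \cdot \partial\psi = 2 z \cdot \partial v = 2(Zv - cv)$.
	Finally, the left side of \eqref{eq:id3} equals $\psi^m \big( 2v (Zv - cv) + (2m + d) v^2 \big)$.
\end{proof}

Both estimates below are obtained from these identities and the inequality
\begin{equation} \label{eq:square}
	\xi \eta - 2\lambda \eta^2 \leq \frac{\xi^2}{8\lambda}, \qquad \xi, \eta \in \R, \quad \lambda > 0.
\end{equation}

\subsection{Elliptic estimate}

\begin{lem} \label{lem:ell}
	If $h \in C^2(\overline\Omega)$ satisfies \eqref{eq:asm}, then
	\[
	\norm{h}_{H^1(\Omega)}^2 \leq C(\Omega,K) \int_{\partial\Omega} (|\nabla h|^2 + h^2).
	\]
\end{lem}

\begin{proof}
	After a translation, $|x| \geq 1$ in $\Omega$.
	Set
	\[
	\lambda := 2K^2 + 1, \qquad v := e^{\lambda |x|^2/2} h, \qquad E := |\nabla v|^2 + \lambda^2 |x|^2 v^2,
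	\]
	and use Lemma \ref{lem:id} with $z = x$, $A = I$ and $\mu = 1$, so that $Z = x \cdot \nabla + n/2$.
	From $e^{\lambda |x|^2/2} \nabla h = \nabla v - \lambda x v$ we get
	\begin{gather}
		e^{\lambda |x|^2/2} (|h| + |\nabla h|) \leq |\nabla v| + 2\lambda |x| |v| \leq \sqrt{5E}, \label{eq:hE} \\
		G := e^{\lambda |x|^2/2} \Delta h = \Delta v + \lambda^2 |x|^2 v - 2\lambda Zv. \nonumber
	\end{gather}
	In particular $G^2 \leq 5K^2 E$ by \eqref{eq:asm}.
	Now \eqref{eq:id1}, \eqref{eq:id3} with $m = 1$, and \eqref{eq:square} give
	\[
	\divr\big( P - \tfrac12 \lambda^2 |x|^2 v^2 x \big)
	= -G \, Zv - 2\lambda (Zv)^2 - E
	\leq \frac{G^2}{8\lambda} - E \leq -\frac E2.
	\]
	Integration yields $\int_\Omega E \leq C \int_{\partial\Omega} (|\nabla h|^2 + h^2)$, and we conclude by \eqref{eq:hE}.
\end{proof}

\subsection{Estimate for the initial velocity}

\begin{prop} \label{prop:hyp}
	Let $r > 0$ and suppose that $r \leq |x| \leq T - r$ in $\Omega$.
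	If $\norm{q}_{L^\infty(\Omega)} \leq M$ and $\lambda \geq \lambda_0 := 3 + T^2 (M+2)^2$, then every $v \in H^2(Q_T)$ satisfies
	\begin{align}
		\int_\Omega |x|^{2\lambda} v_t(0,\cdot)^2
		& \leq \frac{3T^2}{r \sqrt\lambda} \int_{Q_T} |x|^{2\lambda} |(\square + q) v|^2 \nonumber \\
		& \quad + C_\lambda \Big( \norm{v(0,\cdot)}_{H^1(\Omega)}^2 + \int_{\Sigma_T} (v_t^2 + |\nabla v|^2 + v^2) \Big), \label{eq:hyp}
	\end{align}
	where $C_\lambda$ depends only on $\lambda$, $n$, $r$ and $T$.
\end{prop}

\begin{proof}
	By density and the trace theorem we may assume $v \in C^2(\overline{Q_T})$.
	Put $F := (\square + q) v$ and $\tau := r/\sqrt{2\lambda}$.
	We use Lemma \ref{lem:id} with $z = (t - \tau, x)$, $A = \mathrm{diag}(-1,1,\dots,1)$ and $\mu = \lambda$, so that
	\[
	L = \square, \quad \psi = |x|^2 - (t-\tau)^2, \quad N = |\nabla v|^2 - v_t^2, \quad Zv = (t-\tau) v_t + x \cdot \nabla v + cv.
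	\]
	With $\psi_+ := \max\{\psi,0\}$, define
	\[
	J := \psi_+^\lambda P - \big( \lambda c \, \psi_+^{\lambda-1} + \psi_+^\lambda \big) v^2 z.
	\]
	This vector field is $C^1$ because $\lambda \geq 3$, and it vanishes at $t = T$ because $|x| < T - \tau$.

	We first bound its divergence.
	Where $\psi > 0$, we combine \eqref{eq:id1} with \eqref{eq:id2}.
	The terms containing $N$ cancel, and
	\[
	\divr(\psi^\lambda P) = \psi^\lambda \, \square v \, Zv - 2\lambda \psi^{\lambda-1} (Zv)^2 + 2\lambda c \, \psi^{\lambda-1} v Zv.
	\]
	By \eqref{eq:id3}, the last term equals $\divr(\lambda c \, \psi^{\lambda-1} v^2 z)$, and $\divr(\psi^\lambda v^2 z) = 2\psi^\lambda (v Zv + v^2)$.
	Therefore, by \eqref{eq:square},
	\begin{align*}
		\divr J & = \psi^{\lambda-1} \big[ \psi \, (\square v - 2v) Zv - 2\lambda (Zv)^2 \big] - 2\psi^\lambda v^2 \\
		& \leq \psi^\lambda \Big[ \frac{\psi}{8\lambda} (\square v - 2v)^2 - 2v^2 \Big].
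	\end{align*}
	Here $(\square v - 2v)^2 \leq 2F^2 + 2(M+2)^2 v^2$ and $\psi \leq |x|^2 \leq T^2$.
	Since $\lambda \geq \lambda_0$, the resulting coefficient of $v^2$ is negative.
	Where $\psi \leq 0$ we have $\divr J = 0$.
	Thus
	\begin{equation} \label{eq:bulk}
		\divr J \leq \frac{T^2}{4\lambda} |x|^{2\lambda} F^2 \quad \text{in } Q_T.
	\end{equation}

	Next we examine the time components $P^0$ and $J^0$ at $t = 0$.
	There
	\[
	-P^0 = \frac\tau2 (v_t^2 + |\nabla v|^2) - v_t (x \cdot \nabla v + cv)
	\geq \frac\tau4 v_t^2 - \frac1\tau (x \cdot \nabla v + cv)^2,
	\]
	while $|x| \geq r$ and Bernoulli's inequality give
	\begin{equation} \label{eq:bern}
		\psi_+(0,x)^\lambda = (|x|^2 - \tau^2)^\lambda \geq |x|^{2\lambda} \Big( 1 - \frac1{2\lambda} \Big)^\lambda \geq \frac12 |x|^{2\lambda}.
	\end{equation}
	Consequently
	\begin{equation} \label{eq:flux}
		-J^0 \geq \frac\tau8 |x|^{2\lambda} v_t^2 - C_\lambda (|\nabla v|^2 + v^2) \quad \text{at } t = 0.
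	\end{equation}

	Finally, the divergence theorem reads
	\[
	-\int_\Omega J^0(0,\cdot) = \int_{Q_T} \divr J - \int_{\Sigma_T} J \cdot (0,\nu).
	\]
	Insert \eqref{eq:bulk}, \eqref{eq:flux} and the bound $|J| \leq C_\lambda (v_t^2 + |\nabla v|^2 + v^2)$, and multiply by $8/\tau$.
	This gives \eqref{eq:hyp}, because $2/(\tau\lambda) = 2\sqrt2/(r\sqrt\lambda) \leq 3/(r\sqrt\lambda)$.
\end{proof}

\section{Simultaneous recovery} \label{sec:recovery}

We now apply the two estimates one after the other.

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Write $u := u_1 - u_2$, $a := a_1 - a_2$, $b := b_1 - b_2$ and $f := q_2 - q_1$.
	We may assume that
	\[
	D := \norm{u}_{H^3(\Sigma_T)} + \norm{\partial_\nu u}_{H^2(\Sigma_T)}
	\]
	is finite.
	Let $W(t) := (u, \nabla u)(t,\cdot)|_{\partial\Omega}$.
	Splitting $\nabla u$ into its tangential and normal parts shows that
	\begin{equation} \label{eq:W}
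		\norm{W}_{H^2(0,T;L^2(\partial\Omega))} \leq CD.
	\end{equation}

	\emph{The initial conditions.}
	Lemma \ref{lem:reg} gives $u \in C^1([0,T];H^2(\Omega))$, so $W(0)$ and $W'(0)$ are the boundary values of $(a, \nabla a)$ and $(b, \nabla b)$.
	Their $L^2(\partial\Omega)$ norms are at most $CD$, by \eqref{eq:W} and the Sobolev embedding in $t$.
	Lemma \ref{lem:ell} and \eqref{eq:asm} now yield
	\begin{equation} \label{eq:ab}
		\norm{a}_{H^1(\Omega)} + \norm{b}_{H^1(\Omega)} + \norm{(\Delta - q_1) a}_{L^2(\Omega)} \leq CD.
	\end{equation}

	\emph{The potential.}
	Let $r := (T - \diam\Omega)/2$ and place the origin at distance $r$ from $\overline\Omega$.
	Then $r \leq |x| \leq T - r$ in $\Omega$.
	By Lemma \ref{lem:reg}, $v := u_t$ belongs to $H^2(Q_T)$, so Proposition \ref{prop:hyp} applies to $v$ with $q = q_1$.
	By \eqref{eq:W} and \eqref{eq:ab}, the second line of \eqref{eq:hyp} is at most $C_\lambda D^2$.
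	By \eqref{eq:v}, we have $f a_2 = v_t(0,\cdot) - (\Delta - q_1) a$ and $(\square + q_1) v = f \, \partial_t u_2$.
	Hence, with $B$ from Lemma \ref{lem:reg}, for all $\lambda \geq \lambda_0$,
	\[
	\alpha^2 \int_\Omega |x|^{2\lambda} f^2
	\leq 2 \int_\Omega |x|^{2\lambda} v_t(0,\cdot)^2 + C_\lambda D^2
	\leq \frac{6 T^2 B^2}{r \sqrt\lambda} \int_\Omega |x|^{2\lambda} f^2 + C_\lambda D^2.
	\]
	Fix $\lambda \geq \lambda_0$ so large that $6T^2 B^2/(r\sqrt\lambda) \leq \alpha^2/2$.
	As $|x| \geq r$, we obtain $\norm{f}_{L^2(\Omega)} \leq CD$.
	Together with \eqref{eq:ab}, this proves \eqref{eq:main}.
\end{proof}

\begin{rem} \label{rem:time}
	Theorem \ref{thm:main} remains true whenever $\Omega$ lies in a ball of radius $\rho < T$.
	To see this we add the estimates for two nearby centers, as is done for observability in \cite{Sh19}.
	Let $p$ be the center of the ball, $e$ a unit vector, $r := (T - \rho)/2$ and $p_\pm := p \pm re$.
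	Then $\omega(x) := \max_\pm |x - p_\pm|$ satisfies $r \leq \omega \leq T - r$ in $\Omega$.
	In the proof of Proposition \ref{prop:hyp}, the bound $|x| \geq r$ was used only in \eqref{eq:bern}.
	Without it, \eqref{eq:hyp} still holds with the left side integrated over $\Omega \cap \{|x| \geq r\}$.
	Taking the origin at $p_+$ and at $p_-$ and adding, we obtain \eqref{eq:hyp} on all of $\Omega$, with $\omega$ in place of $|x|$ and $6T^2$ in place of $3T^2$.
	The rest of the proof is unchanged.

	If $\Omega$ is a ball of radius $\rho$, the theorem fails for $T < \rho$.
	Indeed, take $a_j = 1$, $b_j = 0$, $g_j = 1$, $q_2 = 0$, and a smooth $q_1 \not\equiv 0$ compactly supported in $\{|x - p| < \rho - T\}$.
	By finite speed of propagation, $u_1 = u_2$ near $\Sigma_T$.
\end{rem}

\begin{thebibliography}{BBE17}

\bibitem[AS15]{AS15}
S.~Alexakis and A.~Shao,
\emph{Global uniqueness theorems for linear and nonlinear waves},
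J. Funct. Anal. \textbf{269} (2015), 3458--3499.

\bibitem[BBE13]{BBE13}
L.~Baudouin, M.~de Buhan and S.~Ervedoza,
\emph{Global Carleman estimates for waves and applications},
Comm. Partial Differential Equations \textbf{38} (2013), 823--859.

\bibitem[BBE17]{BBE17}
L.~Baudouin, M.~de Buhan and S.~Ervedoza,
\emph{Convergent algorithm based on Carleman estimates for the recovery of a potential in the wave equation},
SIAM J. Numer. Anal. \textbf{55} (2017), 1578--1613.

\bibitem[BK81]{BK81}
A.~L.~Bukhgeim and M.~V.~Klibanov,
\emph{Global uniqueness of a class of multidimensional inverse problems},
Soviet Math. Dokl. \textbf{24} (1981), 244--247.

\bibitem[HIY20]{HIY20}
X.~Huang, O.~Yu.~Imanuvilov and M.~Yamamoto,
\emph{Stability for inverse source problems by Carleman estimates},
Inverse Problems \textbf{36} (2020), 125006.

\bibitem[IY01]{IY01}
O.~Yu.~Imanuvilov and M.~Yamamoto,
\emph{Global uniqueness and stability in determining coefficients of wave equations},
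Comm. Partial Differential Equations \textbf{26} (2001), 1409--1425.

\bibitem[LLT86]{LLT86}
I.~Lasiecka, J.-L.~Lions and R.~Triggiani,
\emph{Nonhomogeneous boundary value problems for second order hyperbolic operators},
J. Math. Pures Appl. \textbf{65} (1986), 149--192.

\bibitem[LM72]{LM72}
J.-L.~Lions and E.~Magenes,
\emph{Non-homogeneous boundary value problems and applications}, Vol.~I,
Springer, 1972.

\bibitem[LZ15]{LZ15}
Q.~L\"u and X.~Zhang,
\emph{Global uniqueness for an inverse stochastic hyperbolic problem with three unknowns},
Comm. Pure Appl. Math. \textbf{68} (2015), 948--963.

\bibitem[Ma25]{Ma25}
S.~Ma,
\emph{Inverse stability for hyperbolic equations with different initial conditions},
arXiv:2511.01688.

\bibitem[MZ26]{MZ26}
S.~Ma and Q.~Zhai,
\emph{Lipschitz stability in the simultaneous recovery of wave speed and initial source},
arXiv:2609.30767.

\bibitem[Mo61]{Mo61}
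C.~S.~Morawetz,
\emph{The decay of solutions of the exterior initial-boundary value problem for the wave equation},
Comm. Pure Appl. Math. \textbf{14} (1961), 561--568.

\bibitem[Sh19]{Sh19}
A.~Shao,
\emph{On Carleman and observability estimates for wave equations on time-dependent domains},
Proc. Lond. Math. Soc. \textbf{119} (2019), 998--1064.

\bibitem[Ya99]{Ya99}
M.~Yamamoto,
\emph{Uniqueness and stability in multidimensional hyperbolic inverse problems},
J. Math. Pures Appl. \textbf{78} (1999), 65--98.

\end{thebibliography}

\end{document}
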